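\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}

\title{Determining Almost All Newforms by Their Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many Hecke eigenvalues are needed to identify a newform of fixed weight and large prime level $q$.
We prove unconditionally that almost every such form is determined by the signs of its eigenvalues at the primes $p\leq(\log q)^{5+\epsilon}$.
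This is best possible apart from the value of the exponent.
The main tool is a large sieve inequality for pairs of distinct newforms, which is sharp for sums of length up to $q^{5/4}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k\geq2$ be a fixed even integer and let $q$ be a prime.
We denote by $H_k(q)$ the set of normalized newforms of weight $k$ and trivial character for $\Gamma_0(q)$, so that $|H_k(q)|\sim(k-1)q/12$ as $q\to\infty$.
Each $f\in H_k(q)$ has a Fourier expansion
$$
f(z)=\sum_{n\geq1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad e(z)=e^{2\pi iz},
$$
in which the Hecke eigenvalues $\lambda_f(n)$ are real and multiplicative.
We refer to \cite[Chapter 14]{IK} for the basic theory.

It is an old problem to decide how many of these eigenvalues must be known in order to identify $f$.
By the valence formula, those with $n\leq k(q+1)/12$ are enough.
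Far fewer should be needed (see \cite{CG} for numerical evidence), and the Generalized Riemann Hypothesis (GRH) implies that two distinct forms differ at a prime $p\ll(\log q)^2$; see \cite{GH} and \cite[Proposition 5.22]{IK}.
Kowalski, Lau, Soundararajan and Wu \cite{KLSW} raised the finer problem in which only the \emph{signs} of the $\lambda_f(p)$ are given.
They proved that the full sequence of signs determines a newform without complex multiplication (see also Matom\"aki \cite{Ma}), and they asked for a finite limit up to which the signs already do so.

Without GRH, the primes up to a power of $\log q$ can be studied with the large sieve, as in Linnik's work on the least non-residue.
Duke and Kowalski \cite{DK} showed in this way that at most $Q^{O(1/A)}$ newforms of square-free level at most $Q$ can share their eigenvalues at all primes $p\leq(\log Q)^A$.
Zero density estimates for Rankin--Selberg $L$-functions, such as those of Brumley, Thorner and Zaman \cite{BTZ}, give information of the same kind.
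These arguments fix one form $f$ and let a second form $g$ vary.
They show that few $g$ resemble $f$, but they cannot show that there are none, because $g=f$ is always among the forms counted.

In this paper we average over both forms and remove the pairs $f=g$.
This answers the question of \cite{KLSW} for almost all forms in $H_k(q)$, with a limit that is a power of $\log q$.
We put $\sgn x=1$ for $x\geq0$ and $\sgn x=-1$ for $x<0$.

\begin{theorem}\label{thm:signs}
Fix $A>5$ and $\epsilon,\eta>0$, and let $Y=(\log q)^A$.
Then all but
$$
O\big(q^{\frac34+\frac5{4A}+\epsilon}\big)
$$
forms $f\in H_k(q)$ have the following two properties.
\begin{enumerate}
\item[(i)] If $g\in H_k(q)$ and $\sgn\lambda_g(p)=\sgn\lambda_f(p)$ for all primes $p\leq Y$, then $g=f$.
\item[(ii)] For every $g\in H_k(q)$ other than $f$,
$$
\Big|\sum_{p\leq Y}\lambda_f(p)\lambda_g(p)\Big|<\eta\,\pi(Y).
$$
\end{enumerate}
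In particular, the proportion of forms in $H_k(q)$ that are determined by their signs at the primes $p\leq(\log q)^A$ tends to $1$ as $q\to\infty$.
\end{theorem}

\begin{remark}
There are only $q^{o(1)}$ patterns of signs on the primes $p\leq\log q$, so the last assertion is false for $A\leq1$.
We do not expect $5$ to be the true threshold, and our method says nothing about a prescribed form.
To our knowledge, no unconditional bound of the shape $(\log q)^{O(1)}$ was previously available for almost all $f$, even when the eigenvalues themselves are given.
Taking $g$ to be a Galois conjugate of $f$ in (i), we also see that the coefficient field of almost every $f$ is generated by its coefficients at the primes $p\leq Y$.

Part (ii) is a separation statement for the joint spectrum of the first few Hecke operators.
For $k=2$ such separation is needed in the work of Kane, Sharif and Silverberg \cite{KSS}, and Mamah, Doliskani and Jao \cite[Theorem 3.6]{MDJ} prove a version of it for all pairs under GRH.
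\end{remark}

Theorem \ref{thm:signs} is deduced from a large sieve inequality.
Let $\cS$ be the set of square-free positive integers coprime to $q$, and for a finitely supported sequence $a=(a_n)_{n\in\cS}$ put
\begin{equation}\label{eq:Qstar}
\cQ^*(a)=\sum_{\substack{f,g\in H_k(q)\\ f\neq g}}\Big|\sum_{n}a_n\lambda_f(n)\lambda_g(n)\Big|^2,
\qquad \|a\|^2=\sum_n|a_n|^2.
\end{equation}

\begin{theorem}\label{thm:sieve}
Let $N\geq1$ and $\epsilon>0$.
For any complex sequence $a$ supported on $\cS\cap[1,N]$,
$$
\cQ^*(a)\ll_{k,\epsilon}(qN)^\epsilon\big(q^2+N^2q^{-1/2}\big)\|a\|^2.
$$
In particular, $\cQ^*(a)\ll_{k,\epsilon}q^{2+\epsilon}\|a\|^2$ for $N\leq q^{5/4}$.
\end{theorem}

\begin{remark}
The term $q^2$ is the size of the family, so the bound is sharp for $N\leq q^{5/4}$, up to the factor $q^\epsilon$.
Fixing $g$ and applying the large sieve of Deshouillers and Iwaniec \cite{DI} to the sum over $f$ gives
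\begin{equation}\label{eq:trivial}
\cQ^*(a)\ll(qN)^\epsilon(q^2+qN)\|a\|^2.
\end{equation}
Theorem \ref{thm:sieve} improves on this by a power of $q$ when $q^{1+\delta}\leq N\leq q^{3/2-\delta}$ for a fixed $\delta>0$.
No such improvement is possible if the pairs $f=g$ are included, since for $a_n=1$ they alone contribute about $qN\|a\|^2$.
\end{remark}

To prove Theorem \ref{thm:sieve} we first put the pairs $f=g$ back.
The resulting sum is a weighted second moment of the Kloosterman term in Petersson's formula, and we evaluate it asymptotically.
Its main term depends only on the correlations of $a$ with certain explicit sequences $\phi_v$.
We then split $a$ into a combination of the $\phi_v$ and a part orthogonal to them.
For the orthogonal part the main term is small, and the pairs $f=g$ can be discarded by positivity.
For the other part we use the fact that $L(s,f\times g)$ is entire when $f\neq g$, which reduces the problem to a shorter sum.

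Asymptotic forms of the large sieve for Hecke eigenvalues go back to Iwaniec and Li \cite{IL}, and Herman \cite{He} identified the pairs $f=g$ on the geometric side of a product of two trace formulae, for smooth coefficients.
Our induction on the length is in the spirit of Heath-Brown's proof of the quadratic large sieve \cite{HB}.

\section{Preliminaries}

\subsection{Notation}

The letter $p$ denotes a prime, and $q$ is assumed to be large.
We write $H=H_k(q)$.
The symbol $\epsilon$ stands for an arbitrarily small positive number, which may change from one occurrence to the next.
Implied constants may depend on $k$, on $\epsilon$, and on the fixed parameters $A$, $\eta$ and $\theta$ where these occur.
A star on a sum restricts it to reduced residues, $\overline x$ is the inverse of $x$ to the relevant modulus, and $\mathbf 1\{\cdot\}$ is an indicator function.

For a sequence $a$ we put $\|a\|_d^2=\sum_{n\equiv0\bmod d}|a_n|^2$.
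If $a$ is supported on $n\leq q^2$, then the divisor bound and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:divisors}
\sum_{d}\|a\|_d^2\ll q^\epsilon\|a\|^2,
\qquad
\sum_{l}l^{-1/2}\|a\|_{vl}\ll q^\epsilon\|a\|_v\quad(v\geq1).
\end{equation}
By the \emph{norm} of a kernel $K(m,n)$ we mean the supremum of $|\sum_{m,n}\alpha_m\beta_nK(m,n)|$ over $\|\alpha\|=\|\beta\|=1$.

\subsection{Smooth functions}

We fix smooth functions $W,U:(0,\infty)\to[0,1]$.
The function $W$ is supported in $[1/2,3]$ and equals $1$ on $[1,2]$, while $U$ is supported in $[1/4,4]$ and equals $1$ on $[1/2,3]$.
For a smooth compactly supported function $h$ on $(0,\infty)$, the Mellin transform $\widetilde h(s)=\int_0^\infty h(y)y^{s-1}\,dy$ is entire and decays rapidly in vertical strips, and
\begin{equation}\label{eq:mellin}
h(y)=\frac1{2\pi}\int_{\mathbb R}\widetilde h(it)y^{-it}\,dt.
\end{equation}

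\subsection{Bessel functions}

We abbreviate $J=J_{k-1}$.
Since $k\geq2$ is fixed, we have $J(x)\ll\min(x,x^{-1/2})$ and $J'(x)\ll\min(1,x^{-1/2})$ for $x>0$.

\begin{lemma}\label{lem:bessel}
Let $z>0$ and $h(y)=U(y)J(zy)$.
Then $\int_{\mathbb R}|\widetilde h(it)|\,dt\ll\min(1,z)$.
\end{lemma}

\begin{proof}
Split the integral at $|t|=T$.
By Cauchy--Schwarz and Plancherel it is $\ll T^{1/2}\sup|h|+T^{-1/2}\sup|h'|$.
If $z\leq1$ then $h,h'\ll z$, and we take $T=1$.
If $z>1$ then $h\ll z^{-1/2}$ and $h'\ll z^{1/2}$, and we take $T=z$.
\end{proof}

The Weber--Schafheitlin integral \cite[\S13.41]{Wa} and Mellin inversion give
\begin{equation}\label{eq:weber}
J(x)^2=\frac1{2\pi i}\int_{(-1)}\cJ(s)x^{-s}\,ds,
\qquad
\cJ(s)=\frac{2^{s-1}\Gamma(1-s)\Gamma(k-1+s/2)}{\Gamma(1-s/2)^2\,\Gamma(k-s/2)}.
\end{equation}
In the strip $-1\leq\re s\leq1-\epsilon$ the function $\cJ$ is holomorphic, and by Stirling's formula
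\begin{equation}\label{eq:stirling}
\cJ(s)\ll(1+|s|)^{\re s-3/2}.
\end{equation}
Note also that $\cJ(0)=1/(2k-2)$.

\subsection{Kloosterman sums}

Let $S(m,n;c)=\sum^*_{x\bmod c}e((mx+n\overline x)/c)$.
These sums are real and satisfy Weil's bound $S(m,n;c)\ll(m,n,c)^{1/2}c^{1/2+\epsilon}$.
We have $S(m,n;c)=S(mn,1;c)$ if $(n,c)=1$, and
\begin{equation}\label{eq:twisted}
S(m,n;c_1c_2)=S(m\overline{c_2},n\overline{c_2};c_1)\,S(m\overline{c_1},n\overline{c_1};c_2)\qquad\text{if }(c_1,c_2)=1.
\end{equation}
For $p\nmid y$ and $\nu\geq2$ we have the elementary evaluations
\begin{equation}\label{eq:local}
\begin{aligned}
S(px,y;p)&=-1,& S(px,py;p)&=p-1,\\
S(px,y;p^\nu)&=0,& S(px,py;p^\nu)&=pS(x,y;p^{\nu-1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $(r,c_1c_2)=1$, and let $|\xi_\psi|\leq1$ for each character $\psi$ modulo $r$.
On the positive integers $m,n\leq M$, the kernel
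$$
\sum_{\psi\bmod r}\xi_\psi\psi(mn)\,S(m\overline r,n\overline r;c_1)\,S(m\overline r,n\overline r;c_2)
$$
has norm at most $rc_1c_2+M(c_1,c_2)$.
\end{lemma}

\begin{proof}
Open both Kloosterman sums and apply Cauchy--Schwarz.
It then suffices to bound
$$
\sum_{\psi\bmod r}\ \sum_{x_1\bmod c_1}\ \sum_{x_2\bmod c_2}\Big|\sum_{m\leq M}\alpha_m\psi(m)e\Big(\frac{mx_1}{c_1}+\frac{mx_2}{c_2}\Big)\Big|^2
$$
for $\|\alpha\|=1$.
Let $L$ be the least common multiple of $c_1$ and $c_2$.
Modulo $1$, the number $x_1/c_1+x_2/c_2$ takes each value $x/L$ exactly $(c_1,c_2)$ times.
By orthogonality the sum is therefore at most
$$
(c_1,c_2)\,rL\sum_{m\equiv m'\bmod rL}|\alpha_m\alpha_{m'}|\leq(c_1,c_2)(rL+M).\qedhere
$$
\end{proof}

We next expand products of Kloosterman sums in multiplicative characters.
For a character $\chi$ modulo $\ell$ put $\tau_\ell(\chi;n)=\sum^*_{x\bmod\ell}\chi(x)e(nx/\ell)$.
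We have
$$
S(h_1x,1;\ell)S(h_2x,1;\ell)=\sideset{}{^*}\sum_{y,w\bmod\ell}e\Big(\frac{xy(h_1+h_2w)+\overline y\,\overline w(1+w)}{\ell}\Big).
$$
Multiplying by $\overline\chi(x)$ and summing over $x$ and then over $y$, we obtain
\begin{equation}\label{eq:transform}
\sideset{}{^*}\sum_{x\bmod\ell}\overline\chi(x)S(h_1x,1;\ell)S(h_2x,1;\ell)
=\sideset{}{^*}\sum_{w\bmod\ell}\overline\chi(w)\,\tau_\ell(\overline\chi;h_1+h_2w)\,\tau_\ell(\overline\chi;1+w).
\end{equation}

\begin{lemma}\label{lem:modq}
Let $q\nmid h_1h_2$.
There are numbers $\xi_\psi\ll q^{1/2}$ such that, for all $x$ coprime to $q$,
$$
S(h_1x,1;q)S(h_2x,1;q)=q\,\mathbf 1\{h_1\equiv h_2\bmod q\}+\sum_{\psi\bmod q}\xi_\psi\psi(x).
$$
\end{lemma}

\begin{proof}
Take $\ell=q$ in \eqref{eq:transform}.
If $\chi$ is principal, the right hand side equals $q^2\mathbf 1\{h_1\equiv h_2\}-q-1$.
Otherwise it equals
$$
\tau_q(\overline\chi;1)^2\sideset{}{^*}\sum_{w\bmod q}\chi\big((h_1+h_2w)(1+w)\overline w\big).
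$$
The rational function here has a simple pole at $w=0$, so Weil's bound for character sums \cite[Theorem 11.23]{IK} shows that this is $O(q^{3/2})$.
The lemma follows by Fourier inversion on $(\mathbb Z/q\mathbb Z)^\times$.
\end{proof}

For a primitive character $\chi$ whose conductor divides $\ell$, define
$$
\kappa_\ell(\chi)=\frac1{\varphi(\ell)}\sideset{}{^*}\sum_{x\bmod\ell}\overline\chi(x)S(x,1;\ell)^2,
$$
so that $S(x,1;\ell)^2=\sum_\chi\kappa_\ell(\chi)\chi(x)$ for $(x,\ell)=1$.

\begin{lemma}\label{lem:local-series}
Let $\chi$ be primitive of conductor $p^j$, and for $|X|<1$ put
$$
G(X;\chi)=\sum_{\nu\geq j}\kappa_{p^\nu}(\chi)(X/p)^\nu.
$$
Then, for some $\xi$ of modulus $1$ depending only on $\chi$,
$$
G(X;\chi)=
\begin{cases}
\dfrac1{1-X}-\dfrac X{p(p-1)}&\text{if }j=0,\\[2.5ex]
\xi\,\dfrac{X^{2j-1}(pX-1)}{(p-1)(1-X)}&\text{if $j\geq1$ and $\chi^2$ is principal},\\[2.5ex]
\xi\,\dfrac{p^{-j'/2}X^{2j-j'}}{1-1/p}&\text{if $\chi^2$ has conductor $p^{j'}>1$}.
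\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose first that $j=0$.
As in the previous proof, $\kappa_p(\chi)=(p^2-p-1)/(p-1)=p-1/(p-1)$.
For $\nu\geq2$, the sum of $S(x,1;p^\nu)^2$ over all $x$ modulo $p^\nu$ is $p^\nu\varphi(p^\nu)$, and the terms with $p\mid x$ vanish by \eqref{eq:local}.
Hence $\kappa_{p^\nu}(\chi)=p^\nu$, which gives the first formula.

Now let $j\geq1$ and $\nu=j+b$, and write $\tau(\chi)=\tau_{p^j}(\chi;1)$.
The sum $\tau_{p^\nu}(\overline\chi;n)$ vanishes unless $p^b\mid n$, and it then equals $p^b\chi(n/p^b)\tau(\overline\chi)$.
Putting $1+w=p^by$ in \eqref{eq:transform}, we get
$$
\kappa_{p^\nu}(\chi)=\frac{p^{2b}\tau(\overline\chi)^2}{\varphi(p^\nu)}\sum_{y\bmod p^j}\chi(y)^2\,\overline\chi(p^by-1).
$$
We insert $\overline\chi(n)=\tau(\chi)^{-1}\sum_{z\bmod p^j}\chi(z)e(nz/p^j)$.
The sum over $y$ becomes $\chi(-1)\tau(\overline\chi)\tau(\chi)^{-1}T_b$, where $T_b=\tau_{p^j}(\chi^2;p^b)$.
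Therefore
$$
G(X;\chi)=\frac{\xi_0}{\varphi(p^j)}\sum_{b\geq0}T_bX^{j+b},\qquad|\xi_0|=1.
$$
If $\chi^2$ is principal, then $T_b$ is a Ramanujan sum.
It equals $0$ for $b<j-1$, $-p^{j-1}$ for $b=j-1$, and $\varphi(p^j)$ for $b\geq j$.
If $\chi^2$ has conductor $p^{j'}>1$, then $T_b=0$ unless $b=j-j'$, in which case $|T_b|=p^{j-j'/2}$.
The remaining two formulae follow.
\end{proof}

\subsection{Newforms and mean value estimates}

Extend $H$ to an orthogonal basis $\mathcal B$ of the space of cusp forms of weight $k$ for $\Gamma_0(q)$, consisting of eigenforms of the Hecke operators prime to $q$.
Petersson's formula \cite[Chapter 14]{IK} provides weights $\omega_f\geq0$ such that, for $q\nmid mn$,
\begin{equation}\label{eq:petersson}
\begin{gathered}
\sum_{f\in\mathcal B}\omega_f\lambda_f(m)\lambda_f(n)=\mathbf 1\{m=n\}+\cK(m,n),\\
\cK(m,n)=2\pi i^{-k}\sum_{c\geq1}\frac{S(m,n;cq)}{cq}J\Big(\frac{4\pi\sqrt{mn}}{cq}\Big).
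\end{gathered}
\end{equation}
For $f\in H$ one has $\omega_f\gg q^{-1-\epsilon}$ (see \cite[\S2]{ILS}), and Deligne's bound gives $|\lambda_f(p^\nu)|\leq\nu+1$.
By Weil's bound and $J(x)\ll x^{1/2+\epsilon}$,
\begin{equation}\label{eq:weil}
\cK(m,n)\ll q^{-1}(mn)^{1/4+\epsilon},
\end{equation}
and this remains true if every term of the series is replaced by its absolute value.

We use two large sieve inequalities, valid for any sequence $a$ supported on $\cS\cap[1,M]$.
The first is that of Deshouillers and Iwaniec \cite[Theorem 2]{DI}, which gives
\begin{equation}\label{eq:DI}
\sum_{f\in H}\Big|\sum_na_n\lambda_f(n)\Big|^2\ll(qM)^\epsilon(q+M)\|a\|^2
\end{equation}
and hence \eqref{eq:trivial}.
The second is due to Gallagher \cite{Ga}: for $Q,T\geq1$,
\begin{equation}\label{eq:gallagher}
\sum_{r\leq Q}\ \sum_{\substack{\chi\bmod r\\ \text{primitive}}}\int_{-T}^T\Big|\sum_na_n\chi(n)n^{it}\Big|^2dt\ll(Q^2T+M)\|a\|^2.
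\end{equation}

Finally, let $f\neq g$ lie in $H$, and write
$$
L(s,f\times g)=\sum_{n\geq1}\lambda_{f\times g}(n)n^{-s}=\prod_pL_p(s)
$$
for their Rankin--Selberg $L$-function.
Each $L_p(s)^{-1}$ is a product of at most four factors $1-\alpha p^{-s}$ with $|\alpha|\leq1$, and $\lambda_{f\times g}(n)=\lambda_f(n)\lambda_g(n)$ for $n\in\cS$.
The function $(q/4\pi^2)^s\Gamma(s)\Gamma(s+k-1)L(s,f\times g)$ is entire and, up to sign, invariant under $s\mapsto1-s$; see \cite{Li}.
Thus the conductor and the gamma factor do not depend on the pair.
The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} now shows that, for fixed $0<\eta<1/4$ and for $\re s=1/2+\epsilon$ with $|s|\leq q^{\eta/4}$,
\begin{equation}\label{eq:afe}
L(s,f\times g)=\sum_{n\leq q^{1+\eta}}\frac{\beta_n\lambda_{f\times g}(n)}{\sqrt n}\pm\sum_{n\leq q^{1+\eta}}\frac{\beta_n'\lambda_{f\times g}(n)}{\sqrt n}+O(q^{-100}).
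\end{equation}
Here $\beta_n,\beta'_n\ll q^{2\epsilon}$ depend on $s$ but not on $f$ or $g$.

\section{Reduction to Two Mean Square Estimates}

This section contains the statements of our two main estimates and the deduction of the theorems from them.
Let $\rho$ be the multiplicative function on $\cS$ with
$$
\rho(p)=\frac{p^2+1}{p^2+p+1},
$$
so that $n^{-\epsilon}\ll\rho(n)\leq1$.
For $v,n\in\cS$ put $\phi_v(n)=\rho(n/v)$ if $v\mid n$, and $\phi_v(n)=0$ otherwise.

The first estimate concerns the sum over all pairs,
\begin{equation}\label{eq:Q}
\cQ(a)=\sum_{f,g\in\mathcal B}\omega_f\omega_g\Big|\sum_na_n\lambda_f(n)\lambda_g(n)\Big|^2
=\sum_{m,n}a_m\overline{a_n}\big(\mathbf 1\{m=n\}+\cK(m,n)\big)^2.
\end{equation}
By positivity, $\cQ^*(a)\ll q^{2+\epsilon}\cQ(a)$.
In Section \ref{sec:all} we prove the following.

\begin{proposition}\label{prop:all}
Let $q\leq N\leq q^{3/2}$, and let $a$ be supported on $\cS\cap[N/2,3N]$.
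Then
$$
\cQ(a)=\frac{2\pi^2}{(k-1)q}\sum_{v\in\cS}\gamma(v)\Big|\sum_na_n\phi_v(n)\Big|^2+O\Big(q^\epsilon\big(1+N^2q^{-5/2}\big)\|a\|^2\Big),
$$
for certain numbers $\gamma(v)\ll v^\epsilon$ that do not depend on $a$.
\end{proposition}

Let $\cD(M)$ be the least number $\geq1$ such that $\cQ^*(a)\leq\cD(M)\|a\|^2$ for all $a$ supported on $\cS\cap[1,M]$.
This is a non-decreasing function of $M$.
The second estimate, proved in Section \ref{sec:distinct}, treats the sequences that appear in the main term above.

\begin{proposition}\label{prop:distinct}
Fix $0<\eta<1/4$.
Let $q\leq N\leq q^{3/2}$ and $1\leq D\leq q^{1/2}$, let $x$ be supported on $\cS\cap[1,D]$, and put
$$
a_n=W\Big(\frac nN\Big)\sum_vx_v\sqrt v\,\phi_v(n)\qquad(n\in\cS).
$$
Then $\cQ^*(a)\ll q^\epsilon N\,\cD(Dq^{1+\eta})\|x\|^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sieve}, assuming Propositions \ref{prop:all} and \ref{prop:distinct}]
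Fix $0<\eta<1/4$.
We first consider a sequence $a$ supported on $\cS\cap(N,2N]$, where $q^{1+2\eta}\leq N\leq q^{3/2}$, and we put $D=Nq^{-1-2\eta}$.

Equip the functions on $\{n\in\cS:W(n/N)>0\}$ with the inner product $\langle\alpha,\beta\rangle=\sum_nW(n/N)\alpha(n)\overline{\beta(n)}$.
Let
$$
\phi=\sum_{v\leq D}x_v\sqrt v\,\phi_v
$$
be the orthogonal projection of $a$ onto the span of the $\phi_v$ with $v\leq D$.
Since $W(n/N)=1$ on the support of $a$, we have $\langle a,a\rangle=\|a\|^2$ and
$$
a=a'+a'',\qquad a'_n=W(n/N)\phi(n),\qquad a''_n=W(n/N)(a_n-\phi(n)).
$$

By construction $\|a''\|\leq\|a\|$, and $\sum_na''_n\phi_v(n)=0$ for $v\leq D$.
For $v>D$, Cauchy--Schwarz gives $|\sum_na_n''\phi_v(n)|^2\leq(3N/D)\|a''\|_v^2$.
Proposition \ref{prop:all} and \eqref{eq:divisors} therefore show that
\begin{equation}\label{eq:orthogonal-part}
\cQ^*(a'')\ll q^\epsilon\Big(\frac{qN}D+q^2+N^2q^{-1/2}\Big)\|a\|^2\ll q^\epsilon\big(q^{2+2\eta}+N^2q^{-1/2}\big)\|a\|^2.
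\end{equation}

To treat $a'$ we must bound $\|x\|$.
For $d\in\cS$ with $d\leq D$, put $z_d=\sum_{v\mid d}x_v\sqrt v/\rho(v)$.
If $N/d<p\leq2N/d$, then $p>q>D$, so that $dp\in\cS$ and $\phi(dp)=\rho(dp)z_d$.
The integers $dp$ obtained in this way are distinct, and for each $d$ there are $\gg N/(d\log q)$ of them.
Hence
$$
\|a\|^2\geq\langle\phi,\phi\rangle\gg q^{-\epsilon}N\sum_{d\leq D}\frac{|z_d|^2}d.
$$
On the other hand, M\"obius inversion gives $x_v\sqrt v=\rho(v)\sum_{d\mid v}\mu(v/d)z_d$, so that
$$
\|x\|^2\ll q^\epsilon\sum_{v\leq D}\frac1v\sum_{d\mid v}|z_d|^2\ll q^\epsilon\sum_{d\leq D}\frac{|z_d|^2}d.
$$
Thus $N\|x\|^2\ll q^\epsilon\|a\|^2$, and Proposition \ref{prop:distinct} yields
\begin{equation}\label{eq:structured-part}
\cQ^*(a')\ll q^\epsilon\,\cD(Nq^{-\eta})\|a\|^2.
\end{equation}

Now let $M\leq q^{3/2}$, and divide $[1,M]$ into $O(\log q)$ intervals $(N,2N]$.
We use \eqref{eq:trivial} when $N<q^{1+2\eta}$, and \eqref{eq:orthogonal-part} and \eqref{eq:structured-part} otherwise.
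For every $\epsilon>0$ this gives
$$
\cD(M)\ll q^\epsilon\big(\cD(Mq^{-\eta})+q^{2+2\eta}+M^2q^{-1/2}\big).
$$
We take $\epsilon=\eta^2$ and iterate.
After at most $1/\eta$ steps the argument of $\cD$ is at most $q$, where \eqref{eq:trivial} applies.
We conclude that $\cD(M)\ll q^{3\eta}(q^2+M^2q^{-1/2})$.
As $\eta$ is arbitrary, this proves the theorem for lengths up to $q^{3/2}$.
For greater lengths it follows from \eqref{eq:trivial}.
\end{proof}

To pass from primes to square-free integers we need one more lemma.
Let $A>5$, $Y=(\log q)^A$ and $P=\pi(Y)$.
For fixed $\theta>0$, let $\cA_\theta$ be the set of products of $j=\lfloor\theta\log q/\log Y\rfloor$ distinct primes $p\leq Y$.
Then $\cA_\theta\subset\cS\cap[1,q^\theta]$, and since $\log\binom Pj=j\log(P/j)+O(j)$ we have
\begin{equation}\label{eq:size}
|\cA_\theta|=\binom Pj=q^{\theta(1-1/A)+o(1)}.
\end{equation}

\begin{lemma}\label{lem:amplify}
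Fix $\eta,\theta>0$.
Let $h$ be a multiplicative function with $|h(p)|\leq7$ for $p\leq Y$, and suppose that $|\sum_{p\leq Y}h(p)|\geq\eta P$.
Then $|\sum_{n\in\cA_\theta}h(n)|\gg q^{-\epsilon}|\cA_\theta|$.
\end{lemma}

\begin{proof}
The sum in question is the elementary symmetric polynomial $e_j$ in the numbers $h(p)$.
Put $s_\ell=\sum_{p\leq Y}h(p)^\ell$.
By Newton's identities, $j!\,e_j$ is a sum of terms $\pm\prod_\ell s_\ell^{m_\ell}$, one for each permutation of $j$ letters, where $m_\ell$ is the number of its cycles of length $\ell$.
The identity permutation contributes $s_1^j$.
At most $\prod_{\ell\geq2}j^{\ell m_\ell}/m_\ell!$ permutations have given $m_2,m_3,\dots$, and $|s_\ell|\leq7^\ell P$.
It follows that
$$
\Big|\frac{j!\,e_j}{s_1^j}-1\Big|\leq\exp\Big(P\sum_{\ell\geq2}\Big(\frac{7j}{\eta P}\Big)^\ell\Big)-1,
$$
and this tends to zero because $j^2=o(P)$.
Hence $|e_j|\geq\frac12\eta^j\binom Pj$, and $\eta^j=q^{o(1)}$.
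\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}, assuming Theorem \ref{thm:sieve}]
Apply Theorem \ref{thm:sieve} to the indicator function of $\cA_{5/4}$, and Lemma \ref{lem:amplify} to $h=\lambda_f\lambda_g$.
For any fixed $\eta>0$ we obtain
\begin{equation}\label{eq:pairs}
\#\Big\{(f,g)\in H^2:f\neq g,\ \Big|\sum_{p\leq Y}\lambda_f(p)\lambda_g(p)\Big|\geq\eta P\Big\}\ll\frac{q^{2+\epsilon}}{|\cA_{5/4}|}\ll q^{\frac34+\frac5{4A}+\epsilon}.
\end{equation}
This proves (ii).

For (i), call $f\in H$ \emph{typical} if $|\sum_{p\leq Y}\lambda_f(p^\nu)|<P/100$ for $\nu=2,4,6$.
For these $\nu$, \eqref{eq:petersson} and \eqref{eq:weil} give
$$
\sum_{f\in H}\omega_f\Big|\sum_{n\in\cA_{1/4}}\lambda_f(n^\nu)\Big|^2\ll|\cA_{1/4}|+q^{-1/4+\epsilon}|\cA_{1/4}|^2.
$$
By Lemma \ref{lem:amplify} and \eqref{eq:size}, the number of atypical forms is therefore $O(q^{3/4+1/(4A)+\epsilon})$.

Next fix signs $\delta(p)=\pm1$ for $p\leq Y$, and extend $\delta$ multiplicatively.
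A typical form with these signs satisfies
$$
\sum_{p\leq Y}\delta(p)\lambda_f(p)=\sum_{p\leq Y}|\lambda_f(p)|\geq\frac12\sum_{p\leq Y}\big(1+\lambda_f(p^2)\big)\geq\frac P4.
$$
By Lemma \ref{lem:amplify} and \eqref{eq:DI}, there are $\ll q^{1+\epsilon}/|\cA_1|\ll q^{1/A+\epsilon}$ such forms.
Consequently, the number of forms which are atypical, or have the same signs as some atypical form, is $O(q^{3/4+5/(4A)+\epsilon})$.

It remains to consider two typical forms $f\neq g$ with the same signs.
The polynomial $R(t)=(1-t^2/4)(1-2t^2/3)^2$ is non-negative on $[-2,2]$ and exceeds $0.98$ for $|t|\leq1/10$.
The Hecke relations give
$$
R(\lambda_f(p))=\frac5{12}-\frac14\lambda_f(p^2)+\frac29\lambda_f(p^4)-\frac19\lambda_f(p^6),
$$
so that $\sum_{p\leq Y}R(\lambda_f(p))\leq0.43P$.
Thus $|\lambda_f(p)|\leq1/10$ for at most $0.44P$ primes $p\leq Y$, and the same holds for $g$.
We deduce that $\lambda_f(p)\lambda_g(p)>1/100$ for at least $0.12P$ primes, while $\lambda_f(p)\lambda_g(p)\geq0$ for all $p\leq Y$.
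The pair $(f,g)$ is therefore counted in \eqref{eq:pairs} with $\eta=1/1000$, and (i) follows.
\end{proof}

\section{All Pairs: Proof of Proposition \ref{prop:all}}\label{sec:all}

Throughout this section $q\leq N\leq q^{3/2}$, the sequence $a$ is supported on $\cS\cap[N/2,3N]$, and all kernels are restricted to this set.
We put $C=N/q$, so that $1\leq C\leq q^{1/2}$.

Squaring $\cK(m,n)$ gives a sum over two moduli $qc_1$ and $qc_2$.
Carmichael and Kimmel \cite{CK} bound such a sum on average, in the case $m=n$, by opening both Kloosterman sums.
We open only the factors to the moduli $c_1$ and $c_2$, and expand the factors modulo $q$ in characters.
This shows that only the terms $c_1=c_2$ matter.
We then compute the Dirichlet series formed from those terms.

\begin{lemma}\label{lem:off-diagonal}
We have $\cQ(a)=\cM(a)+O\big(q^\epsilon(1+C^2q^{-1/2})\|a\|^2\big)$, where
$$
\cM(a)=\frac{4\pi^2}q\sum_{m,n}a_m\overline{a_n}\sum_{(c,q)=1}\frac{S(m\overline q,n\overline q;c)^2}{c^2}J\Big(\frac{4\pi\sqrt{mn}}{cq}\Big)^2.
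$$
\end{lemma}

\begin{proof}
By \eqref{eq:weil} we have $\cK(n,n)\ll1$.
So, up to $O(\|a\|^2)$, the sum \eqref{eq:Q} is the quadratic form with kernel
$$
\cK(m,n)^2=4\pi^2\sum_{c_1,c_2}\frac{S(m,n;qc_1)S(m,n;qc_2)}{q^2c_1c_2}J\Big(\frac{4\pi\sqrt{mn}}{qc_1}\Big)J\Big(\frac{4\pi\sqrt{mn}}{qc_2}\Big).
$$
By Weil's bound and $J(x)\ll x$, we may restrict this sum to $c_1,c_2\leq q^{30}$, and the sum in $\cM(a)$ to $c\leq q^{30}$, at a cost of $O(q^{-10})$ in each entry.
By Lemma \ref{lem:bessel} and \eqref{eq:mellin} with $y=\sqrt{mn}/N$, multiplying a kernel by $J(4\pi\sqrt{mn}/(qc))$ multiplies its norm by $O(b_c)$, where
$$
b_c=\min(1,C/c),\qquad\sum_{c\leq q^{30}}b_c\ll C\log q.
$$

Call a pair $(c_1,c_2)$ \emph{exceptional} if $q\mid c_1c_2$, or if $c_1\neq c_2$ and $c_1\equiv\pm c_2\bmod q$.
After interchanging $c_1$ and $c_2$ if necessary, such a pair has $c_2\geq q/2$, and $c_2$ is congruent to $0$ or $\pm c_1$ modulo $q$.
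Lemma \ref{lem:bilinear}, with $r=1$ and the moduli $qc_1$ and $qc_2$, shows that the corresponding term has norm
$$
\ll b_{c_1}b_{c_2}\Big(1+\frac{C\,(c_1,c_2)}{c_1c_2}\Big)\ll b_{c_1}b_{c_2}.
$$
For each $c_1$, the sum of $b_{c_2}$ over the admissible $c_2$ is $\ll(C/q)\log q$.
Hence the exceptional pairs contribute $O(C^2q^{-1+\epsilon}\|a\|^2)$.

For every other pair, \eqref{eq:twisted} gives $S(m,n;qc_i)=S(\overline{c_i}^{\,2}mn,1;q)S(m\overline q,n\overline q;c_i)$.
By Lemma \ref{lem:modq}, the product $S(m,n;qc_1)S(m,n;qc_2)$ is then equal to
$$
\Big(q\,\mathbf 1\{c_1=c_2\}+\sum_{\psi\bmod q}\xi_\psi\psi(mn)\Big)S(m\overline q,n\overline q;c_1)S(m\overline q,n\overline q;c_2),
$$
with $\xi_\psi\ll q^{1/2}$ depending on $c_1$ and $c_2$.
The first term in brackets produces $\cM(a)$.
By Lemma \ref{lem:bilinear} with $r=q$, the second produces a kernel of norm
$$
\ll q^{-1/2}\sum_{c_1,c_2\leq q^{30}}b_{c_1}b_{c_2}\Big(1+\frac{C\,(c_1,c_2)}{c_1c_2}\Big)\ll q^{-1/2}\big(C^2\log^2q+C\log^3q\big).\qedhere
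$$
\end{proof}

To evaluate $\cM(a)$ we study the series
$$
Z(s;m,n)=\sum_{(c,q)=1}S(m\overline q,n\overline q;c)^2c^{s-2}.
$$
The next lemma separates $m$ from $n$ in this series.
From now on $\chi$ runs over the primitive characters of conductor coprime to $q$, including the trivial one, and $r$ denotes the conductor of $\chi$.
We put $\rho^*(l)=\prod_{p\mid l}(\rho(p)-1)$ for $l\in\cS$, so that $|\rho^*(l)|\leq1/l$ and $\sum_{l\mid n}\rho^*(l)=\rho(n)$.

\begin{lemma}\label{lem:series}
There are functions $F(s)=F(s;\chi,v,l_1,l_2)$ such that, for all $m,n\in\cS$ and $\re s=-1$,
\begin{equation}\label{eq:separated}
Z(s;m,n)=\sum_\chi\ \sum_{v\mid(m,n)}\ \sum_{l_1\mid m/v}\ \sum_{l_2\mid n/v}\chi\Big(\frac mv\Big)\chi\Big(\frac nv\Big)F(s;\chi,v,l_1,l_2).
\end{equation}
In the strip $-1\leq\re s\leq1-\epsilon$ they have polynomial growth, and they are holomorphic except for at most a simple pole at $s=0$ when $r=1$.
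The residue there is $-\gamma(v)\rho^*(l_1)\rho^*(l_2)$, with $\gamma(v)\ll v^\epsilon$.
Moreover,
\begin{equation}\label{eq:F-bounds}
F(s)\ll(rvl_1l_2)^\epsilon\times
\begin{cases}
r^{-5/2}(l_1l_2)^{-1}&\text{if }\re s=-1,\\
v\,(1+|s|)^{1/2}&\text{if }\re s=1-\epsilon.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:all}, assuming Lemma \ref{lem:series}]
By \eqref{eq:weber} and \eqref{eq:separated},
$$
\cM(a)=\frac{4\pi^2}q\sum_\chi\sum_{v,l_1,l_2}\ \sum_{\substack{m\equiv0\bmod vl_1\\ n\equiv0\bmod vl_2}}a_m\overline{a_n}\,\chi\Big(\frac mv\Big)\chi\Big(\frac nv\Big)I\Big(\frac{\sqrt{mn}}N\Big),
$$
where
$$
I(y)=\frac1{2\pi i}\int_{(-1)}\cJ(s)F(s)(4\pi Cy)^{-s}\,ds.
$$
Everything here converges absolutely, by \eqref{eq:stirling} and \eqref{eq:F-bounds}.
Put $I_0=\mathbf 1\{r=1\}\cJ(0)\gamma(v)\rho^*(l_1)\rho^*(l_2)$.
Replacing $I$ by $I_0$ and summing over $l_1$ and $l_2$ gives exactly the main term of the proposition.
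In view of Lemma \ref{lem:off-diagonal}, it suffices to show that the contribution $\mathcal E$ of $I-I_0$ is $O(q^\epsilon\|a\|^2)$.

Let $h(y)=U(y)(I(y)-I_0)$.
Shifting the contour past $s=0$, we obtain two expressions for its Mellin transform:
\begin{align*}
\widetilde h(it)&=\frac1{2\pi i}\int_{(-1)}\cJ(s)F(s)(4\pi C)^{-s}\widetilde U(it-s)\,ds-I_0\widetilde U(it)\\
&=\frac1{2\pi i}\int_{(1-\epsilon)}\cJ(s)F(s)(4\pi C)^{-s}\widetilde U(it-s)\,ds.
\end{align*}
We estimate both using \eqref{eq:stirling}, \eqref{eq:F-bounds} and the rapid decay of $\widetilde U$.
Let $R\geq1$ be a power of $2$.
In the region $R\leq r(1+|t|)<2R$ we find that
\begin{equation}\label{eq:wR}
\widetilde h(it)\ll q^\epsilon w_R,\qquad w_R=\min\Big(\frac{C}{R^{7/3}l_1l_2},\ \frac{R^\epsilon v}C\Big).
\end{equation}
In particular $\widetilde h(it)$ is integrable, and \eqref{eq:mellin} holds for $h$.
Writing $B_d(\chi,t)=\sum_na_{dn}\chi(n)n^{-it/2}$, we therefore have
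$$
\mathcal E\ll\frac1q\sum_{v,l_1,l_2}\sum_\chi\int_{\mathbb R}\big|\widetilde h(it)\,B_{vl_1}(\chi,t)\,B_{vl_2}(\overline\chi,-t)\big|\,dt.
$$

Splitting $r$ into dyadic ranges and applying \eqref{eq:gallagher}, we see that for $i=1,2$
$$
\sum_\chi\int_{r(1+|t|)<2R}|B_{vl_i}(\chi,t)|^2dt\ll(\log2R)\Big(R^2+\frac N{vl_i}\Big)\|a\|_{vl_i}^2
\leq(\log2R)\Big(R^2l_1l_2+\frac Nv\Big)\frac{\|a\|^2_{vl_i}}{l_i}.
$$
Hence, by Cauchy--Schwarz,
$$
\mathcal E\ll q^{-1+\epsilon}\sum_{v,l_1,l_2}\frac{\|a\|_{vl_1}\|a\|_{vl_2}}{\sqrt{l_1l_2}}\sum_R(\log2R)\,w_R\Big(R^2l_1l_2+\frac Nv\Big).
$$
The first bound in \eqref{eq:wR} gives $w_RR^2l_1l_2\leq CR^{-1/3}$.
It also gives $w_RN/v\leq q^2R^{-7/3}$, which we use for $R>q$.
For $R\leq q$ the second bound gives $w_RN/v\leq q^{1+\epsilon}$.
So the sum over $R$ is $O(q^{1+\epsilon})$, and \eqref{eq:divisors} shows that
$$
\mathcal E\ll q^\epsilon\sum_v\Big(\sum_ll^{-1/2}\|a\|_{vl}\Big)^2\ll q^\epsilon\|a\|^2.\qedhere
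$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:series}]
Let $d=(m,n)$, and write $c=uw\ell$ with $u=(c,mn/d^2)$ and $w=(c,d)$.
Recall that $m$ and $n$ are square-free.
By \eqref{eq:twisted} and \eqref{eq:local}, the sum $S(m\overline q,n\overline q;c)$ vanishes unless $(\ell,mn/w^2)=1$, and in that case
$$
S(m\overline q,n\overline q;c)^2=w^2\,\vartheta(w,\ell)\,S\Big(\frac{mn}{w^2}\,\overline{qu}^{\,2},1;\ell\Big)^2,
\qquad\vartheta(w,\ell)=\prod_{p\mid w,\ p\nmid\ell}\Big(1-\frac1p\Big)^2.
$$
Expanding the last Kloosterman sum in characters, we obtain
\begin{equation}\label{eq:Z-expanded}
Z(s;m,n)=\sum_\chi\overline\chi(q)^2\sum_{w\mid d}w^s\chi\Big(\frac{mn}{w^2}\Big)\sum_{u\mid mn/d^2}\frac{\overline\chi(u)^2}{u^{2-s}}\sum_{\substack{\ell\equiv0\bmod r\\(\ell,\,qmn/w^2)=1}}\frac{\vartheta(w,\ell)\kappa_\ell(\chi)}{\ell^{2-s}}.
\end{equation}
The rearrangement is justified on $\re s=-1$, since $\sum_\chi|\kappa_\ell(\chi)|\ll\ell^{3/2+\epsilon}$ by Parseval's identity and Weil's bound.

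We now compute the sums over $u$ and $\ell$ as an Euler product.
For each prime $p$ factor $\chi=\chi_p\chi^{(p)}$, where the conductor of $\chi_p$ is a power of $p$ and that of $\chi^{(p)}$ is prime to $p$.
By \eqref{eq:twisted},
$$
\kappa_\ell(\chi)=\prod_{p^\nu\|\ell}\kappa_{p^\nu}(\chi_p)\,\overline{\chi^{(p)}}(p)^{2\nu}.
$$
Accordingly, in the notation of Lemma \ref{lem:local-series}, we put
$$
X_p=\overline{\chi^{(p)}}(p)^2p^{s-1},\qquad G_p=G(X_p;\chi_p),\qquad\mathcal L(s)=\prod_{p\neq q}G_p.
$$
Suppose that $\chi(mn/w^2)\neq0$.
The Euler factor at $p\neq q$ is $G_p$ if $p\mid r$ or $p\nmid mn$.
If $p\nmid r$ and $p\mid mn$, it is
$$
1+\frac{X_p}p\ \ \text{for }p\mid\frac{mn}{d^2},\qquad
G_p-\frac{2p-1}{p^2}\ \ \text{for }p\mid w,\qquad
1\ \ \text{for }p\mid\frac dw.
$$

For $p\nmid r$ we have
$$
G_p^{-1}=(1-X_p)\Big(1-\frac{X_p(1-X_p)}{p(p-1)}\Big)^{-1}.
$$
As a function of $X_p$, this equals $1$ at the origin, and it is holomorphic and bounded by an absolute constant on $|X_p|\leq1$.
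(For $p=2$ the poles have modulus $\sqrt2$.)
Define
$$
\rho_p=\frac{1+X_p/p}{G_p},\qquad\gamma_p=1-\frac{2p-1}{p^2G_p}+\frac{G_p^{-1}-\rho_p^2}{pX_p}\qquad(p\nmid r),
$$
and $\rho_p=\gamma_p=1$ for $p\mid r$.
These are holomorphic for $\re s<1$, where by the Schwarz lemma they satisfy
\begin{equation}\label{eq:rho-gamma}
\rho_p-1\ll p^{\re s-1},\qquad\gamma_p\ll1.
\end{equation}
The definition of $\gamma_p$ is chosen so that, for $p\nmid r$,
$$
\chi(p)^2+p^s\Big(G_p-\frac{2p-1}{p^2}\Big)=G_p\big(\chi(p)^2\rho_p^2+p^s\gamma_p\big).
$$
The left hand side is the factor contributed by a prime $p\mid d$ once we sum over $w$ in \eqref{eq:Z-expanded}.
A prime dividing both $d$ and $r$ contributes $p^sG_p$, which is again equal to the right hand side.
It follows that
$$
Z(s;m,n)=\sum_\chi\overline\chi(q)^2\mathcal L(s)\sum_{v\mid d}v^s\chi\Big(\frac{mn}{v^2}\Big)\prod_{p\mid v}\gamma_p\prod_{p\mid m/v}\rho_p\prod_{p\mid n/v}\rho_p.
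$$
Writing $\rho_p=1+(\rho_p-1)$ and multiplying out, we arrive at \eqref{eq:separated} with
\begin{equation}\label{eq:F}
F(s)=\overline\chi(q)^2\mathcal L(s)\,v^s\prod_{p\mid v}\gamma_p\prod_{p\mid l_1}(\rho_p-1)\prod_{p\mid l_2}(\rho_p-1).
\end{equation}

It remains to continue $\mathcal L(s)$ and to bound it.
Let $\chi'$ be the primitive character inducing $\overline\chi^2$, and let $r'$ be its conductor.
Then $X_p=\chi'(p)p^{s-1}$ for $p\nmid r'$, and so
\begin{equation}\label{eq:L}
\mathcal L(s)=L(1-s,\chi')\,(1-X_q)\prod_{p\nmid qr'}(1-X_p)G_p\prod_{p\mid r'}G_p.
\end{equation}
We apply Lemma \ref{lem:local-series} to each factor, for $\re s<1$.
\begin{itemize}
\item If $p\nmid r$, then $(1-X_p)G_p=1+O(p^{-2})$.
\item If $p^j\|r$ with $j\geq1$ and $p\nmid r'$, then $|(1-X_p)G_p|=|X_p|^{2j-1}|pX_p-1|/(p-1)$.
This is $O(1)$, and it is $O(p^{1-4j})$ on $\re s=-1$.
\item If $p^j\|r$ and $p^{j'}\|r'$ with $j'\geq1$, then $G_p\ll p^{-j'/2}$, and $G_p\ll p^{3j'/2-4j}$ on $\re s=-1$.
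\end{itemize}
In the last two cases the factor is $O(p^{-5j/2})$ on $\re s=-1$, so $\mathcal L(s)\ll r^{-5/2+\epsilon}$ on that line.
On $\re s=1-\epsilon$, the convexity bound $L(1-s,\chi')\ll(r'(1+|s|))^{1/2}$ gives $\mathcal L(s)\ll r^\epsilon(1+|s|)^{1/2}$.
Together with \eqref{eq:rho-gamma} and \eqref{eq:F}, these estimates prove \eqref{eq:F-bounds}.
Polynomial growth between the two lines is clear from \eqref{eq:L}.

The only possible pole of \eqref{eq:L} is at $s=0$, and it requires $r'=1$.
If $r'=1$ and $r>1$, then each $p\mid r$ contributes a factor $pX_p-1=p^s-1$, which cancels this pole.
If $r=1$, then at $s=0$ we have $X_p=1/p$, $G_p=1+p^{-1}+p^{-2}$ and $\rho_p=\rho(p)$.
So the residue of $F$ is $-\gamma(v)\rho^*(l_1)\rho^*(l_2)$, where
$$
\gamma(v)=\Big(1-\frac1q\Big)\prod_{p\neq q}\Big(1-\frac1{p^3}\Big)\prod_{p\mid v}\gamma_p\Big|_{s=0}\ll v^\epsilon.\qedhere
$$
\end{proof}

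\section{Distinct Pairs: Proof of Proposition \ref{prop:distinct}}\label{sec:distinct}

Throughout this section $\eta$, $N$ and $D$ are as in Proposition \ref{prop:distinct}.
For distinct $f,g\in H$ we abbreviate $\lambda(n)=\lambda_f(n)\lambda_g(n)$.

The Dirichlet series with coefficients $\phi_v(n)\lambda(n)$ is essentially $\lambda(v)v^{-s}L(s,f\times g)$.
As this has no pole, we can move close to the critical line, where the $L$-function is a sum of length about $q$.
A sum of length $N$ is thereby replaced by one of length about $Dq$.
We begin with the estimate that is needed on that line.

\begin{lemma}\label{lem:twisted-moment}
Let $\re s=1/2+\epsilon$ and $|s|\leq q^{\eta/4}$, and let $y$ be a sequence supported on $\cS\cap[1,D]$.
Then
$$
\sum_{\substack{f,g\in H\\ f\neq g}}\Big|L(s,f\times g)\sum_vy_v\lambda(v)\Big|^2\ll q^{O(\epsilon)}\,\cD(Dq^{1+\eta})\|y\|^2.
$$
\end{lemma}

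\begin{proof}
By \eqref{eq:afe}, it suffices to prove this bound for the sum over $f\neq g$ of
\begin{equation}\label{eq:product}
\Big|\sum_v\sum_{n\leq q^{1+\eta}}\frac{y_v\beta_n}{\sqrt n}\,\lambda(v)\lambda_{f\times g}(n)\Big|^2,
\end{equation}
where $|\beta_n|\leq1$ and the $\beta_n$ do not depend on $f$ or $g$.

Given $v$, write $n=wln'$, where $w$ is the product of the prime powers $p^\nu\|n$ with $\nu\geq2$ or $p=q$, and $l=(n/w,v)$.
Then $w$, $l$ and $n'$ are pairwise coprime, $vn'\in\cS$, and
$$
\lambda(v)\lambda_{f\times g}(n)=\lambda_{f\times g}(wl)\,\lambda(vn').
$$
For fixed $w$ and $l$, the sum over $v$ and $n'$ in \eqref{eq:product} therefore has the form
$$
\frac{\lambda_{f\times g}(wl)}{\sqrt{wl}}\sum_m\alpha_m\lambda(m),\qquad|\alpha_m|\leq\sum_{\substack{vn'=m\\ l\mid v}}\frac{|y_v|}{\sqrt{n'}}.
$$
Here $\alpha$ is supported on $\cS\cap[1,Dq^{1+\eta}]$ and does not depend on $f$ or $g$.
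By Cauchy--Schwarz and the divisor bound, $\|\alpha\|\ll q^\epsilon\|y\|_l$.
Since $\lambda_{f\times g}(wl)\ll q^\epsilon$, Minkowski's inequality bounds the square root of the sum of \eqref{eq:product} over $f\neq g$ by
$$
\ll q^\epsilon\,\cD(Dq^{1+\eta})^{1/2}\sum_ww^{-1/2}\sum_ll^{-1/2}\|y\|_l.
$$
Each $w$ is at most $q^2$, and is either square-full or $q$ times a square-full number.
Hence $\sum_ww^{-1/2}\ll\log q$, and \eqref{eq:divisors} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:distinct}]
By Mellin inversion,
\begin{equation}\label{eq:contour}
\sum_na_n\lambda(n)=\frac1{2\pi i}\int_{(2)}\widetilde W(s)N^s\sum_vx_v\lambda(v)v^{1/2-s}\prod_{p\nmid qv}\Big(1+\frac{\rho(p)\lambda(p)}{p^s}\Big)\,ds.
\end{equation}
Put $E_p(s)=(1+\rho(p)\lambda(p)p^{-s})/L_p(s)$ for $p\neq q$, and $E_q(s)=1/L_q(s)$.
For $p\mid v$ we write $1/L_p(s)=E_p(s)-\rho(p)\lambda(p)p^{-s}/L_p(s)$.
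The product over $p$ in \eqref{eq:contour} then equals
$$
L(s,f\times g)\sum_{d\mid v}E(s;d),\qquad E(s;d)=\prod_{p\mid d}\frac{-\rho(p)\lambda(p)}{p^sL_p(s)}\prod_{p\nmid d}E_p(s).
$$
Since $\rho(p)=1+O(1/p)$, we have $E_p(s)=1+O(p^{-2\re s}+p^{-1-\re s})$ for $p\neq q$.
So $E(s;d)$ is holomorphic for $\re s>1/2$, and $E(s;d)\ll d^{-1/2}$ for $\re s\geq1/2+\epsilon$, uniformly in $f$ and $g$.

Because $f\neq g$, we may move the contour in \eqref{eq:contour} to $\re s=1/2+\epsilon$ without crossing a pole.
The part with $|s|>q^{\eta/4}$ is $O(q^{-100}\|x\|)$, by the convexity bound and the rapid decay of $\widetilde W$.
The remaining part is
$$
\ll N^{1/2+\epsilon}\int_{|s|\leq q^{\eta/4}}|\widetilde W(s)|\sum_dd^{-1/2}\Big|L(s,f\times g)\sum_{v\equiv0\bmod d}x_vv^{1/2-s}\lambda(v)\Big|\,|ds|.
$$
We now take the $\ell^2$ norm over the pairs $f\neq g$.
By Minkowski's inequality, Lemma \ref{lem:twisted-moment} and \eqref{eq:divisors},
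$$
\cQ^*(a)^{1/2}\ll q^\epsilon N^{1/2}\,\cD(Dq^{1+\eta})^{1/2}\sum_dd^{-1/2}\|x\|_d\ll q^\epsilon N^{1/2}\,\cD(Dq^{1+\eta})^{1/2}\|x\|,
$$
which is the required bound.
\end{proof}

\end{document}
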